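# Force Balance and Front Propagation in the Pearling Instability of Tubular Vesicles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldstein, Nelson, Powers and Seifert predicted that the pearling front in a tweezed lipid tubule moves at a velocity proportional to the trap tension $\Sigma$. Their theory takes the tension to be uniform. We show that once pearls form this violates axial force balance, and we find the tension ahead of the front from the fully nonlinear shape behind it. With the same marginal stability hypothesis, a steady front has velocity $0.65\sqrt{\kappa\Sigma}/\eta R_0$ at large tension and negligible exterior viscosity. It grows as the *square root* of laser power. The pearls must drift toward the trap, at a speed linear in the power. Propagation persists down to $\Sigma=9\kappa/8R_0^2$, three quarters of the linear threshold. Finally, a slowly varying approximation that includes exterior drag gives a late-time front position depending only logarithmically on power.

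## 1. Introduction and Summary

Laser tweezers allow one to drive a lipid membrane far from equilibrium in a controlled way. Bar-Ziv and Moses [1] applied them to a tubule of radius $R_0$ and saw a modulation spread from the trap and develop into pearls joined by thin tethers. The trap draws in lipid and so imposes a tension $\Sigma$ proportional to laser power [2]. A cylinder with bending stiffness $\kappa$ is linearly unstable when $\sigma\equiv\Sigma R_0^2/\kappa>3/2$.

Goldstein, Nelson, Powers and Seifert (GNPS) [3] treated the spreading as a front that invades a tube of uniform tension $\Sigma$ and leaves a stationary pattern behind. The marginal stability criterion (MSC) [4] gave them a velocity $0.06\,\Sigma/\eta$, where $\eta$ is the viscosity. They left the migration of the pearls unexplained.

Other authors have refined parts of this picture. Granek and Olami [5] coupled the suction to small-amplitude modes, and Olmsted and MacKintosh [6] found the tension ramp along an undeformed tube. The uniform-tension theory was developed further in [7]. Boedec, Jaeger and Leonetti corrected its dispersion relation by including tension perturbations [8]. Tchoufag, Sahu and Mandadapu [9] studied fronts governed by membrane viscosity, at a prescribed base tension.

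Two works come closest to ours. Goveas, Milner and Russel [10] analysed the drift of pearls that have already formed. Shishkin and Pikina [11] simulated a vesicle pulled by a fixed end force, and found a front, elongation, and quasi-equilibrium pearls. To our knowledge, no previous work determines the front velocity from the tension in the pearled region, which is the tension the trap controls.

Our starting point is that the quantity continuous across the front is the *axial force*. Its uniformity is a familiar tool for static tethers [12] and for liquid threads [13]. Applied to the pearling front it changes the main predictions:

| | Uniform tension [3] | This paper |
|---|---|---|
| Reduced tension ahead of the front | $\sigma$ | $\sqrt{8\sigma}-3/2$ |
| Steady front velocity, large $\sigma$ | $\propto\Sigma/\eta$ | $\propto\sqrt{\kappa\Sigma}/\eta R_0$ |
| Pearl velocity | $0$ | $\propto\Sigma/\eta$ |
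| Propagation threshold | $\sigma=3/2$ | $\sigma=9/8$ |
| Late-time front position | $L^2\propto\sigma t$ | $L^2\propto t\ln\sigma$ |

Section 2 recalls the experiments, and Sect. 3 derives exact balance laws. Section 4 obtains the force–tension relation from a simple model, and Sect. 5 combines it with the MSC. Section 6 proves the relation for the full curvature energy, with error bounds. Section 7 adds exterior drag by a formal asymptotic argument. Like GNPS, we assume that a front exists and that the MSC selects it.

## 2. Experimental Background

The tubules of [1] are single bilayers, about a micron across and hundreds of microns long, with anchored ends. GNPS estimate $\sigma\approx20$ for a typical run, and quote front velocities near $30\,\mu$m/s.

The modulation begins as a small sinusoid. Its initial velocity and wavelength were reported to agree with marginal stability and linear theory [14]. Under continued illumination tethers form, and the pearls travel to the trap and collect there [1,10].

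We treat fronts that leave fully formed pearls, as do those in the nonlinear model of [3]. Our results do not describe the stage before the first tether appears.

## 3. Physical Picture

### 3.1 Assumptions

The membrane is a single axisymmetric sheet $r(z,t)$. It is impermeable and locally inextensible, with bending energy $\frac\kappa2\int(2H)^2dA$. The fluids obey the Stokes equations, and we ignore thermal noise. Until Sect. 7 the exterior viscosity is negligible compared with the interior viscosity $\eta$, as in Sects. 4 and 7 of [3]. We make no lubrication approximation, and use units with $\kappa=R_0=\eta=1$.

We also make three hypotheses.

*(i)* A front advances at constant mean velocity $v$ into a cylinder at rest. It leaves a periodic *wake*, which relaxes to an equilibrium of nearly the lowest enthalpy allowed by its area and volume per period. Section 6 makes this precise. The wake may translate rigidly.

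*(ii)* The MSC selects $v$ and the rate at which pearls are made.

*(iii)* The trap is a lipid reservoir that holds the adjoining wake at tension $\sigma$. Pearls reaching it are set aside. Friction at the entrance to the trap would lower the effective $\sigma$.

The tension $\sigma_a$ ahead of the front is an unknown.

### 3.2 Axial force

Let $F$ be the total axial force transmitted across a plane $z=$ const by the membrane and the enclosed fluid, including viscous stresses. The slab between two such planes has no inertia, and the exterior exerts only a uniform pressure, which we set to zero. Hence **$F$ is independent of $z$**, even inside the front.

For an equilibrium cell of length $\ell$, area $A$, volume $V$ and bending energy $E$, virtual work says that
$$E+\sigma A-pV-F\ell \tag{3.1}$$
is stationary, where $p$ is the interior pressure. For a cylinder of radius $r$ this expression is $\ell(\pi/r+2\pi\sigma r-\pi pr^2-F)$. Varying $r$ and $\ell$ gives
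$$p=\frac\sigma r-\frac1{2r^3},\qquad F=\pi\sigma r+\frac{3\pi}{2r}. \tag{3.2}$$
Ahead of the front $r=1$, so
$$\sigma_a=F/\pi-3/2. \tag{3.3}$$
The tube there is unstable when $F>3\pi$.

### 3.3 Conservation of lipid and water

Let the wake move toward the trap at speed $U$. In the frame of the front, cells leave at the rate $(v+U)/\ell$. Write this rate as $v/\lambda$, so that $\lambda$ is the length of cylinder consumed per pearl. Area enters at the rate $2\pi v$ and volume at the rate $\pi v$. Therefore
$$A=2\pi\lambda,\qquad V=\pi\lambda,\qquad U=v\,(\ell/\lambda-1). \tag{3.4}$$

### 3.4 The pearls must move

Use arclength $s$ and tangent angle $\theta$, with $r'=\sin\theta$ and $z'=\cos\theta>0$. The Gauss curvature integrates to zero over a period, so
$$E=\pi\int\Big(\frac{\cos^2\theta}{r}+r\theta'^2\Big)ds. \tag{3.5}$$
Since $\int r\,ds=\lambda$, the Cauchy–Schwarz inequality gives $E\ge\pi\ell^2/\lambda$.

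While one pearl is made, the force does work $F(\ell-\lambda)$ and the bending energy changes by $E-\pi\lambda$. The difference is dissipated, so it is positive. Thus
$$(\ell-\lambda)\,\big[F-\pi(1+\ell/\lambda)\big]>0.$$
For $F>3\pi$ this requires $1<\ell/\lambda<F/\pi-1$, that is,
$$0<U<(\sigma_a-\tfrac12)\,v. \tag{3.6}$$
A stationary wake is impossible. Pearling lengthens the tube, and the trap reels in the slack. This conclusion needs neither the MSC nor minimality of the enthalpy.

## 4. A Simple Model of the Wake

In this section only, we represent a cell by a sphere of radius $R_p$ on a long cylindrical tether of radius $r$.

A long tether is stable only if $\sigma r^2\le3/2$, and has $p\ge0$ only if $\sigma r^2\ge1/2$. With $x=r\sqrt\sigma$, eq. (3.2) reads $F=\pi\sqrt\sigma\,(x+3/2x)$. Throughout the allowed range, therefore,
$$F\le2\pi\sqrt{2\sigma}. \tag{4.1}$$
Equality holds at $p=0$ and gives the usual tether force [12].

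This already conflicts with uniform tension. At $\sigma=20$ the tethers carry at most 3.4 pN, whereas the original tube at the same tension would pull with 5.8 pN (see Appendix A).

To include the pressure we match it to that of the sphere, $p\simeq2\sigma/R_p$, as in [11]. The expression $F=\pi/r+2\pi\sigma r-\pi pr^2$ is stationary in $r$. To first order in $p$ we may therefore evaluate it at $r=(2\sigma)^{-1/2}$, and (3.3) gives
$$\sigma_a\simeq\sqrt{8\sigma}-\frac32-\frac1{R_p}. \tag{4.2}$$
For $\sigma=20$ and $R_p\approx2$, the front sees $\sigma_a\approx10.6$.

The last term changes $F$ by a fraction of order $r/R_p$. It is negligible at large tension, where tethers are thin, and near threshold, where pearls are large. Section 6 proves that $F/2\pi\sqrt{2\sigma}\to1$ in both limits, without assuming any particular shape.

## 5. Selection of Velocity and Wavelength

A mode $e^{ikz+\omega t}$ on the cylinder ahead of the front has growth rate
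$$\omega=\Lambda(k)\big[\sigma_a-\tfrac32-(\sigma_a-\tfrac12)k^2-k^4\big],\qquad
\Lambda=\frac{kf'(k)}{2(1+k^2)},\quad f=\frac{kI_0(k)}{I_1(k)}. \tag{5.1}$$
This is the relation of [8] with no exterior viscosity; Appendix B rederives it. The MSC looks for a complex $k_*$ with
$$\omega'(k_*)=-iv,\qquad \mathrm{Re}\,\omega(k_*)=v\,\mathrm{Im}\,k_*,\qquad
\frac{2\pi}\lambda=\mathrm{Re}\,k_*+\frac{\mathrm{Im}\,\omega(k_*)}v. \tag{5.2}$$
The fronts thus form a family labelled by $F$. Equations (3.3) and (5.2) give $v$ and $\lambda$, and the wake then gives $\sigma$.

### 5.1 Large tension

As $F\to\infty$ we have $\omega=\frac14\sigma_a\Omega(k)+O(1)$, where
$$\Omega=\frac{k^2(1-k^2)}{1+k^2}\Big(1-\frac{k^2}{12}+\frac{k^4}{128}-\frac{k^6}{1440}+\cdots\Big).$$
Substituting $k_*=0.688+0.329i$ gives $\Omega=0.305-0.026i$ and $\Omega'=-0.93i$, which solves (5.2) to this accuracy. Hence $v\simeq0.23\,\sigma_a$ and $2\pi/\lambda=0.66$.

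The theorem of Sect. 6 now gives $\sigma_a=\sqrt{8\sigma}+O(1)$ and $\ell/\lambda\simeq\alpha\sqrt{2\sigma}$. Here $\alpha=0.22$ is the fraction of a cell's area left over after enclosing its volume in a sphere. Restoring units, we obtain our main result:
$$\boxed{\;v\simeq0.65\,\frac{\sqrt{\kappa\Sigma}}{\eta R_0},\qquad U\simeq0.20\,\frac\Sigma\eta\;}\qquad(\sigma\to\infty). \tag{5.3}$$

Stiffness does not drop out at large tension, because it sets the force a tether can transmit. In terms of the tether radius $a=\sqrt{\kappa/2\Sigma}$, the first law reads
$$v\,a\simeq0.46\,\kappa/\eta R_0. \tag{5.4}$$
This form needs no calibration of the trap and is independent of hypothesis *(iii)*.

### 5.2 Threshold

For small $\delta=\sigma_a-3/2$ we have $\omega\simeq\frac14k^2(\delta-k^2)$. Rescaling the solution in Sect. 5 of [3] gives $v=0.41\,\delta^{3/2}$ and $2\pi/\lambda=0.77\,\delta^{1/2}$.

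Thus $\lambda\to\infty$ as $F\downarrow3\pi$, and the theorem applies again. It gives $\sigma\to(3\pi)^2/8\pi^2$ and $\ell/\lambda\to3/2$. The family of fronts ends at
$$\boxed{\;\Sigma_{\rm prop}=\frac{9\kappa}{8R_0^2},\qquad U/v\to\tfrac12.\;} \tag{5.5}$$
By (4.1), no wake with long stable tethers and $p\ge0$ can destabilize the tube at lower tension.

For $9/8<\sigma<3/2$ a uniform tube is linearly stable. A pearled region, however, holds the tube ahead of it at a tension *higher* than its own. The transition is therefore hysteretic. Fronts near the lower end are very slow: (4.2) with $R_p\propto\lambda^{1/3}\propto\delta^{-1/6}$ formally gives $v\propto(\sigma-9/8)^9$.

## 6. Complete Nonlinear Model of the Wake

We now justify the force–tension relation. For given $F$ and $\lambda$, define
$$a=\frac{2\pi}F,\quad \sigma_F=\frac1{2a^2}=\frac{F^2}{8\pi^2},\quad R=\Big(\frac{3\lambda}4\Big)^{1/3},\quad \alpha=1-\frac3{2R},\quad\varepsilon=\frac aR,\quad N=\frac\lambda a.$$
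A sphere of radius $R$ has volume $V$, and $\alpha A=A-4\pi R^2$. Note also that $\sigma_FA=FN/2$.

The enthalpy of a cell is $G=E-F\ell$. Let $G_{\min}$ be its infimum over smooth positive periodic profiles, of any period, with the area and volume (3.4).

**Theorem.** *Fix $C_0\ge0$. There are constants $\varepsilon_0,C>0$, depending only on $C_0$, with the following property. Let $F\ge3\pi$, $\lambda\ge2\pi$ and $\varepsilon\le\varepsilon_0$. Then every equilibrium cell in this class with $G\le G_{\min}+C_0\,\varepsilon\,\sigma_FA$ satisfies*
$$\Big|\frac{\sigma}{\sigma_F}-1\Big|\le C(\varepsilon+a\sqrt\varepsilon),\qquad\Big|\frac{a\ell}\lambda-\alpha\Big|\le C\sqrt\varepsilon. \tag{6.1}$$

The proof has three steps. A trial shape bounds $G$ from above. A matching lower bound forces most of the profile to lie near a cylinder of radius $a$. Two virial identities then determine $\sigma$.

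Below, $C$ may change from line to line. The hypotheses imply $a\le2/3$, $\alpha>0.105$ and $\varepsilon\sigma_FA=4\pi R^2/3a>1$.

### 6.1 Upper bound

Thread a sphere of radius $b\in[4a,R]$ on a cylinder of radius $a$. Fill in the two corners smoothly on the scale $a$, which costs bending energy $O(1)$ and area $O(a^2)$. Choose the length of the cylinder to make the total area $A$.

At $b=R$ the volume exceeds $V$. At $b=4a$ it is at most $aA/2+Ca^3\le V(a+C\varepsilon^3)<V$. Some intermediate $b$ therefore gives volume $V$.

The cylinder has enthalpy $-\sigma_F$ per unit area, and its area is at least $\alpha A-Ca^2$. The rest of the shape has enthalpy at most $C$. Hence $G_{\min}\le-\sigma_F\alpha A+C$, and our equilibrium cell obeys
$$G\le-\sigma_FA\,(\alpha-C\varepsilon). \tag{6.2}$$

Since $F\ell\ge-G$, it follows for small $\varepsilon$ that $\ell\ge N/20$. Since $\lambda\ge\ell\min r$, we obtain $\min r\le Ma$ with $M=20$.

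### 6.2 Lower bound

Start the period at a minimum of $r$ and revolve the profile $(r-Ma)_+$. This gives a bounded body of area $A_p=2\pi\int(r-Ma)_+ds$. Its volume is at least $V(1-2Ma)$, because $(r-Ma)_+^2\ge r^2-2Mar$. The isoperimetric inequality gives $A_p\ge4\pi R^2(1-2Ma)$, or
$$A-A_p\le A(\alpha+3M\varepsilon). \tag{6.3}$$

Put $y=r/a$, $m=\min(y,M)$ and $w=a\theta'$. Then $A-A_p=2\pi a\int m\,ds$, and (3.5) gives
$$G+\sigma_F(A-A_p)=\frac F2\int h\,ds, \tag{6.4}$$
$$h=\frac{\cos^2\theta}y+m-2\cos\theta+yw^2+\Big[\mathbf 1_{y<M}\sin^2\theta+(m-\cos\theta)\,w\cos\theta\Big].$$
We were free to add the bracket because it equals $a\frac d{ds}\big(m\sin\theta-\int_0^\theta\cos^2\vartheta\,d\vartheta\big)$, which integrates to zero.

The last term of $h$ is at most $\frac12yw^2+(m-\cos\theta)^2/2y$ in magnitude. Consequently
$$h\ge\begin{cases}(y-\cos\theta)^2/2y+\sin^2\theta+\frac12yw^2,&y<M,\\[2pt] \frac12M-2+\frac12yw^2,&y\ge M.\end{cases}$$
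Using $(1-\cos\theta)^2\le1-\cos\theta\le\sin^2\theta$, we find in both cases
$$\min\{1,(y-1)^2\}+(1-\cos\theta)+yw^2\le Ch. \tag{6.5}$$

In particular $h\ge0$, so (6.2)–(6.4) imply
$$\int h\,ds\le C\varepsilon N,\qquad\int m\,ds=N\big(\alpha+O(\varepsilon)\big). \tag{6.6}$$

Let $S$ be the arclength of the cell. By (6.5) we have $1\le2m+Ch$, so $S\le CN$. We also have $|m-1|\le C\sqrt h$ and $1-\cos\theta\le Ch$. The Cauchy–Schwarz inequality then gives
$$S=N\big(\alpha+O(\sqrt\varepsilon)\big),\qquad\ell=N\big(\alpha+O(\sqrt\varepsilon)\big). \tag{6.7}$$
This proves the second estimate in (6.1).

### 6.3 The tension

For any smooth $\psi$, vary the profile by $\delta r=\psi(r)$, $\delta\theta=0$ and $\delta(ds)=\psi'(r)\,ds$. This preserves periodicity and the relation $dr=\sin\theta\,ds$. Stationarity of (3.1) gives
$$\int\Big[\pi(r\psi'-\psi)\Big(\frac{\cos^2\theta}{r^2}-\theta'^2\Big)+2\pi\sigma(r\psi)'-\pi p\,(r^2\psi)'\cos\theta-F\psi'\cos\theta\Big]ds=0, \tag{6.8}$$
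where primes on expressions containing $\psi$ mean $d/dr$.

Set $X=\sigma/\sigma_F-1$ and $P=p/\sigma_F$. The choice $\psi=r$ gives $2\sigma A-3pV=F\ell$. By (6.7), this is
$$4X-3P=4(\ell/N-1)=O(R^{-1}+\sqrt\varepsilon). \tag{6.9}$$

Next take $\psi=a\varphi(y)$, with a fixed smooth $\varphi$ supported in $(\frac12,\frac32)$ and satisfying $\varphi(1)=0$, $\varphi'(1)=1$. Dividing (6.8) by $F/2$ gives
$$X\int(y\varphi)'ds-\frac{aP}2\int(y^2\varphi)'\cos\theta\,ds=-\int\Phi\,ds,$$
$$\Phi=(y\varphi'-\varphi)\Big(\frac{\cos^2\theta}{y^2}-w^2\Big)+(y\varphi)'-2\varphi'\cos\theta.$$

At $\theta=w=0$, $\Phi$ reduces to $[\varphi\,(y-1)^2/y]'$, which is $O((y-1)^2)$. Hence $|\Phi|\le Ch$ by (6.5). The two integrands on the left differ from 1 by at most $C\sqrt h$. Dividing by $S$ and using (6.6) and (6.7), we get
$$X\big(1+O(\sqrt\varepsilon)\big)-\tfrac12aP\big(1+O(\sqrt\varepsilon)\big)=O(\varepsilon).$$
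Eliminating $P$ with (6.9) leaves
$$X\big(1-\tfrac23a+O(\sqrt\varepsilon)\big)=O(\varepsilon+a\sqrt\varepsilon).$$
Since $1-\frac23a\ge\frac59$, the first estimate in (6.1) follows. ∎

The leading relation $\sigma=F^2/8\pi^2$ involves neither $\lambda$ nor any viscosity. It is therefore insensitive to coarsening of the pearls and to the mechanism of dissipation.

## 7. Model for the Drag-Limited Regime

An exterior fluid of viscosity $\eta_o$ resists the drift. Let the front be at $z=L(t)$. Slender-body theory gives a drag $\zeta U$ per unit length, with $\zeta\simeq2\pi\eta_o/\ln(L/R_0)$, which we treat as constant.

Suppose that $F$ changes little over one cell and over the zone in which new cells relax. The preceding results then hold locally. This is a leading-order approximation, for which we give no error bound. We also let the pearls move with the membrane, as they do when the exterior force on a single pearl is small. Ref. [10] treats the opposite case of strong slip.

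Let $n=\lambda/\ell$, so that $2\pi n$ is the area per unit length. Lipid conservation and force balance read
$$\partial_tn=\partial_z(nU),\qquad\partial_zF=-\zeta U. \tag{7.1}$$
At the trap, $F=F_0\simeq2\pi\sqrt{2\sigma}$. At the front, $\dot L=v(F)$, and (3.4) gives $nU=(1-n)\dot L$.

Drag on a wake moving toward the trap lowers the force at the front. It thus has the wrong sign to remove the mismatch found in Sect. 4.

### 7.1 Crossover

While $F\gg1$ at the front, $\lambda$ and $\alpha$ are constant and $n=2\pi/\alpha F\ll1$. The wake stores little area, so $nU\simeq\dot L$ throughout. Equation (7.1) becomes $\partial_z\ln F=-\alpha\zeta\dot L/2\pi$. Integrating and using $\dot L\propto F(L)$, we find
$$\dot L=v_0\,e^{-L\dot L/D},\qquad\text{so}\qquad\dot L=\frac DL\,W\!\Big(\frac{v_0L}D\Big),\qquad D=\frac{2\pi\kappa}{\alpha\zeta R_0}. \tag{7.2}$$
Here $v_0$ is the front velocity (5.3) and $W$ is Lambert's function.

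The velocity is constant for $L\ll D/v_0\approx43(\eta/\zeta)R_0/\sqrt\sigma$. This range is long when the interior is much more viscous than the exterior. Extrapolated to water on both sides at $\sigma=20$, it is only about one wavelength. This suggests that a fully pearled front in water slows down almost from the start.

### 7.2 Late times

Equations (7.1) and the front condition imply
$$\frac d{dt}\int_0^Lz(1-n)\,dz=\int_0^LnU\,dz=-\frac1\zeta\int_0^Ln\,\partial_zF\,dz.$$
For a stretched wake moving toward the trap, the right side is at most $F_0/\zeta$, so $L^2=O(t)$.

The front thus slows toward the threshold of Sect. 5.2, and makes cells with $\lambda\to\infty$ and $\alpha\to1$. The pearls then hold a vanishing share of the area and the drag, so their slip no longer matters. Equation (6.1) gives $n=a=2\pi/F$, and (7.1) becomes a Stefan problem:
$$\partial_ta=D_0\,\partial_z^2\ln a,\qquad a(0)=\frac1{\sqrt{2\sigma}},\qquad a(L)=\frac23,\qquad D_0\,\partial_z\ln a\big|_L=\frac{\dot L}3. \tag{7.3}$$
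In physical units $D_0=2\pi\kappa/\zeta R_0$. Related tension-driven transport along unpearled nanotubes was studied in [15].

Appendix C finds the similarity solution of (7.3) exactly. For every $\sigma>9/8$,
$$\boxed{\;L^2=Q\,D_0t,\qquad\ln\frac{8\sigma}9=Q\int_0^1\frac{d\nu}{\sqrt{1+24(1-\nu)e^{-Q\nu/2}}}.\;} \tag{7.4}$$
The integral increases from $1/3$ to $1$ as $Q$ runs from $0$ to $\infty$. Hence $Q$ is unique, and
$$\ln(8\sigma/9)<Q<3\ln(8\sigma/9).$$

This law does not contain the interior viscosity or the numerical constants of the MSC. It applies to water on both sides, at leading logarithmic order.

Raising $\sigma$ from 20 to 40 raises $Q$ from 5.4 to 6.3. Doubling the laser power thus increases $L$ by 8%, compared with 41% from the late-time estimate in Sect. 3.4 of [3]. The limit $\alpha\to1$ is approached slowly, so at experimental lengths the prefactor in (7.4) is only a guide.

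## 8. Conclusion

Once tethers separate the trap from the undisturbed tube, they limit the force that reaches it. Imposing this constraint replaces the linear law of [3] by the square-root law (5.3). It also accounts for the migration of the pearls and lowers the propagation threshold by a quarter. With exterior drag, the dependence on power becomes logarithmic.

The balance laws of Sect. 3 are exact for any steady front, and the wake relation (6.1) is proved. The existence of the front, its relaxation to a near-minimal wake and its selection by the MSC remain hypotheses. Thermal noise, which can overtake a front [6], is not included.

We have not fitted experimental data. The cleanest test would use a tubule with a viscous interior and compare the front velocity with the tether radius through (5.4).

## Appendix A. Constants

Following [3], we take $\kappa=0.6\times10^{-12}$ erg, $R_0=0.7\,\mu$m and $\eta=10^{-2}$ poise. The units of force and velocity are then $\kappa/R_0=0.086$ pN and $\kappa/\eta R_0^2=120\,\mu$m/s. At $\sigma=20$, the forces compared in Sect. 4 are $2\pi\sqrt{40}$ and $21.5\pi$ in these units.

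## Appendix B. The Dynamical Factor

Let $r=1+u(t)\cos kz$. The regular interior Stokes flow is
$$v_\rho=(c_1I_1+c_2\rho I_0)\cos kz,\quad v_z=-\big[c_1I_0+c_2(\rho I_1+2I_0/k)\big]\sin kz,\quad\delta p=2c_2I_0\cos kz,$$
with the Bessel functions evaluated at $k\rho$.

At the wall $v_\rho=\dot u\cos kz$, and inextensibility requires $v_z=-(\dot u/k)\sin kz$. These conditions give $c_2I_1(k)=\dot u(1-f)/f'$. They also give $\partial_\rho v_\rho=0$ at the wall, so the normal stress there is $-\delta p$. The shear stress is $-2(k\dot u+c_2I_1)\sin kz$.

The mean dissipation per unit area is therefore
$$\dot u^2\,\frac{(f-1)^2+kf'}{kf'}=\dot u^2\,\frac{1+k^2}{kf'},$$
where we used $kf'=k^2+2f-f^2$.

The standard second variation of (3.1) per unit area is $\frac14\big[k^4+(\sigma_a-\frac12)k^2+\frac32-\sigma_a\big]u^2$ [3]. Tension perturbations do no work on an inextensible motion. Equating the rate of energy loss to the dissipation gives (5.1). A membrane viscosity $\mu$ adds $4\mu$ to $\Lambda^{-1}$, which changes the constants in (5.3) but not the exponents.

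## Appendix C. The Similarity Solution

Put $\xi=z/\sqrt{D_0t}$ and $J=d\ln a/d\xi$. Equation (7.3) becomes $dJ/d\xi=-\xi aJ/2$, with $J=\xi/6$ at the front. Hence $J>0$ everywhere, and we may use $\tau=\ln a$ as the independent variable.

With $j=J/\sqrt a$ and $x=\xi\sqrt a$, we have
$$\frac{dj}{d\tau}=-\frac{x+j}2,\qquad\frac{dx}{d\tau}=\frac1j+\frac x2.$$
Differentiation shows that $x^2+2jx+4\ln j$ is constant. At the trap $x=0$. Calling the value of $j$ there $j_0$, we get
$$(x+j)^2=j^2+4\ln(j_0/j).$$

At the front $a=2/3$ and $\xi^2=Q$. Calling the value of $j$ there $j_f$, we have $x=4j_f$ and $Q=24j_f^2$, and hence $j_0=j_fe^{Q/4}$. Integrating the equation for $j$ from trap to front gives
$$\frac12\ln\frac{8\sigma}9=\int_{j_f}^{j_0}\frac{2\,dj}{\sqrt{j^2+4\ln(j_0/j)}}.$$
The substitution $j=j_fe^{Q\nu/4}$ yields (7.4).
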